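# Completeness of Mixed Multi-Soliton Solutions to the One-Dimensional Multicomponent Yajima–Oikawa System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all spatially localized solutions of the $(M+1)$-component Yajima–Oikawa (YO) system whose $L^1$ distance from a mixed bright–dark background stays bounded in time. The nonlinearity coefficients may have arbitrary signs. We first extend the known mixed $N$-soliton formula to matrix parameters and give a necessary and sufficient condition for its regularity. We then prove, with no ansatz and no assumption on the scattering data, that a localized solution has bounded distance if and only if it is given by this formula. For every other localized solution the distance grows at least logarithmically in one direction of time. The classification holds exactly when a rational function $Q$ attached to the background is not even. This includes modulationally unstable backgrounds.

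## 1. Introduction

Integrable wave equations with several components carry solitons that have no scalar counterpart, such as those that are bright in some components and dark in the others. These solutions are normally found from an ansatz. One must therefore still ask which of them are nonsingular, and whether any have been missed.

A basic example is the resonance of a long wave with short waves, which goes back to Zakharov [1] and to Yajima and Oikawa [2]. With $M$ short waves it is governed by

$$
\mathrm iS^{(\ell)}_t-S^{(\ell)}_{xx}+LS^{(\ell)}=0,\qquad L_t=2\sum_{\ell=1}^M\sigma_\ell\big(|S^{(\ell)}|^2\big)_x,\qquad \sigma_\ell=\pm1 .\tag{1}
$$

Below, $k=1,\dots,m$ labels the bright components and $l=m+1,\dots,M$ the dark ones. The dark components have amplitudes $\rho_l>0$ and distinct real wave numbers $\alpha_l$. We put

$$
\theta(p)=px-\mathrm ip^2t,\qquad \theta_l=\theta(\mathrm i\alpha_l),\qquad u_l=\frac{\mathrm e^{-\theta_l}S^{(l)}}{\rho_l},\qquad Q(p)=p^2-\mathrm i\sum_l\frac{\sigma_l\rho_l^2}{p-\mathrm i\alpha_l}.
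$$

Note that $Q(-p^*)=Q(p)^*$. A smooth solution on $\mathbb R^2$ is called **localized** if, for some $\delta>0$ and real constants $\gamma_l^\pm$, the functions $L$, $S^{(k)}$, $u_l-\mathrm e^{\mathrm i\gamma_l^\pm}$ and their first $x$-derivatives are $O(\mathrm e^{-\delta|x|})$ as $x\to\pm\infty$. This is required uniformly only on compact time intervals. The distance from the background is

$$
\mathcal N(t)=\int_{\mathbb R}\Big(|L|+\sum_k|S^{(k)}|+\sum_l\big(\big||u_l|-1\big|+|\partial_xu_l|\big)\Big)\mathrm dx .
$$

Chen, Chen, Feng and Maruno [3] obtained a mixed $N$-soliton solution of (1) for all signs by reduction of the KP hierarchy. For general $N$ they gave a necessary condition for regularity. Dubrovin, Malanyuk, Krichever and Makhankov [4] had earlier constructed multi-solitons of such systems from a Hermitian matrix, with sufficient conditions for regularity. Later work produced breathers [5], rogue waves [6] and nondegenerate solitons [7]. Determinants with matrix parameters are familiar from binary Darboux transformations [8, 9]. All of these results are constructions.

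Less is known in the converse direction. Wang, Yang and Zhu [10] developed inverse scattering for $M=1$ on the zero background, under assumptions on the spectral data. Guo, Luo and Wei [11] classified the decaying solutions of the stationary focusing cubic Schrödinger system. Friederich [12] characterized the multi-solitons of the KdV and modified KdV equations by non-dispersion. We know of no completeness theorem for (1) with mixed boundary conditions.

The aim of this paper is to prove one: *if $Q$ is not even, the localized solutions with bounded $\mathcal N$ are exactly the localized Gram determinant solutions.* The proof uses eigenfunctions of Beals–Coifman type and exterior powers [13], and a Cauchy–Baker–Akhiezer kernel [14]. Its main step is that $\mathcal N(t)$ controls certain minors of the scattering matrix, which would otherwise grow or oscillate in time. The oscillatory case is in the spirit of the Beurling–Helson theorem [15].

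Section 2 gives the determinant solution, its regularity criterion and the bound on $\mathcal N$. Section 3 proves completeness and shows that the condition on $Q$ is necessary. Section 4 is a summary.

## 2. Gram determinant solution with matrix parameters

### 2.1 Construction and regularity

Take an integer $N\ge0$ and the following data:

- an $N\times N$ matrix $P$ whose eigenvalues have positive real parts, and a cyclic vector $\phi_0$ of $P$;
- $N\times N$ matrices $X,Y$ with $X^\dagger Y=Y^\dagger X$ and $\ker X\cap\ker Y=0$;
- row vectors $c_1,\dots,c_m$ such that

$$
Y^\dagger Q(P)X-X^\dagger Q(P)^\dagger Y=-\mathrm i\sum_k\sigma_kc_k^\dagger c_k .\tag{2}
$$

Set $E=\mathrm e^{Px-\mathrm iP^2t}$, $\phi=E\phi_0$, $b_l=(P-\mathrm i\alpha_l)^{-1}\phi$, and

$$
A=\int_{-\infty}^x\phi\phi^\dagger\,\mathrm dx=EA_0E^\dagger,\qquad F=X+AY .
$$

Cyclicity gives $A>0$. The **Gram determinant solution** is

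$$
S^{(k)}=\frac{g^{(k)}}f,\qquad S^{(l)}=\rho_l\mathrm e^{\theta_l}\frac{h^{(l)}}f,\qquad L=-2(\log f)_{xx},\tag{3}
$$

$$
f=\det F,\qquad g^{(k)}=\begin{vmatrix}F&\phi\\-c_k&0\end{vmatrix},\qquad h^{(l)}=\det\big(F-\phi\, b_l^\dagger Y\big).
$$

Each $S^{(\ell)}$ may also be multiplied by a constant phase.

**Theorem 1.** *The functions (3) solve (1) wherever $f\ne0$. If $X^\dagger Y\ge0$, then $f$ has no zero on $\mathbb R^2$. Otherwise $L$ has a real pole at every time.*

*Proof.* The matrix $G=YF^{-1}$ is Hermitian, and

$$
S^{(k)}=c_kF^{-1}\phi,\qquad u_l=1-b_l^\dagger G\phi,\qquad (\log f)_x=\phi^\dagger G\phi .\tag{4}
$$

We have $PA+AP^\dagger=\phi\phi^\dagger=A_x$ and $\mathrm iA_t=\phi_x\phi^\dagger-\phi\phi_x^\dagger$. Writing $Q$ for $Q(P)$ in matrix formulas, it follows that

$$
QA-AQ^\dagger=\mathrm iA_t-\mathrm i\sum_l\sigma_l\rho_l^2\,b_lb_l^\dagger .\tag{5}
$$

Let $\mathcal H=\mathrm i\partial_t-\partial_x^2+L$. Using $\mathrm dF^{-1}=-F^{-1}(\mathrm dA)G$, one finds

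$$
(\mathrm i\partial_t-\partial_x^2)F^{-1}\phi=2(\phi^\dagger G\phi)_xF^{-1}\phi .
$$

So $\mathcal H$ annihilates $F^{-1}\phi$, and with it $S^{(k)}$ and $G\phi$. Next put

$$
\beta(p)=\mathrm e^{\theta(p)}\phi^\dagger(p+P^\dagger)^{-1}.\tag{6}
$$

Then $\beta_x=\mathrm e^\theta\phi^\dagger$ and $\mathrm i\beta_t-\beta_{xx}=-2\mathrm e^\theta\phi_x^\dagger$. Hence $\mathcal H(\mathrm e^\theta-\beta G\phi)=\mathrm e^\theta[L+2(\phi^\dagger G\phi)_x]=0$. At $p=\mathrm i\alpha_l$ this is the equation for $S^{(l)}$.

For the long wave, (4) and (5) give

$$
\mathrm i(\log f)_{xt}+\mathrm i\sum_l\sigma_l\rho_l^2(|u_l|^2-1)=\phi^\dagger\mathcal R\phi,
$$

where

$$
\mathcal R=GQ-Q^\dagger G-G(QA-AQ^\dagger)G=(F^\dagger)^{-1}\big(Y^\dagger QX-X^\dagger Q^\dagger Y\big)F^{-1}.\tag{7}
$$

By (2), $\phi^\dagger\mathcal R\phi=-\mathrm i\sum_k\sigma_k|S^{(k)}|^2$. Differentiation in $x$ yields the last equation of (1).

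Suppose $X^\dagger Y\ge0$ and $Fv=0$. Then $v^\dagger Y^\dagger Xv+(Yv)^\dagger A(Yv)=0$. So $Yv=0$, hence $Xv=0$ and $v=0$.

Suppose instead that $X^\dagger Y$ has a negative direction, and fix $t$. The Hermitian form $Y^\dagger F$ on $\mathbb C^N/\ker Y$ has a negative direction for $x\ll0$. It is positive definite for $x\gg0$, where therefore $f\neq0$. At some $x$ there is thus a vector $v\notin\ker Y$ with $Fv\in\ker Y^\dagger$. On $\ker Y$ the map $F$ equals $X$, which sends $\ker Y$ injectively into $\ker Y^\dagger$, and hence onto it. So $F$ is singular at this $x$, and $L$ has a pole there. ∎

We shall use the rescaled matrices

$$
\hat X=E^{-1}X,\qquad \hat Y=E^\dagger Y,\qquad \hat F=\hat X+A_0\hat Y,\qquad \hat G=\hat Y\hat F^{-1}=E^\dagger GE .
$$

With $a_l=\phi_0^\dagger(P^\dagger+\mathrm i\alpha_l)^{-1}$ they satisfy

$$
\begin{gathered}
\hat G_x=P^\dagger\hat G+\hat GP-\hat G\phi_0\phi_0^\dagger\hat G,\qquad L=-2\phi_0^\dagger\hat G_x\phi_0,\qquad S^{(k)}=c_k\hat F^{-1}\phi_0,\\
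u_l=1-a_l\hat G\phi_0,\qquad 1-|u_l|^2=a_l\hat G_xa_l^\dagger .
\end{gathered}\tag{8}
$$

If $X^\dagger Y>0$, the solution is localized. Indeed $\hat F^{-1}\to0$ exponentially at both ends, while $\hat G$ tends exponentially to the equilibria $0$ and $A_0^{-1}$ of (8).

### 2.2 Special cases

**Mixed solitons.** Let $P=\operatorname{diag}(p_j)$, $X=\mathbf 1$ and $Y=B$. Then (2) reads

$$
\big(Q(p_i)^*-Q(p_j)\big)B_{ij}=\mathrm i\sum_k\sigma_kc_{k,i}^*c_{k,j},
$$

and (3) is the solution of Ref. [3]. For distinct $p_j$ with $\operatorname{Re}p_j>0$, it is nonsingular *if and only if $B\ge0$*. If $Q(p_j)$ is real and all $c_{k,j}$ vanish, the entry $B_{jj}$ is free. This adds a purely dark soliton.

**Multiple poles.** Let $P$ have Jordan blocks. Suppose that all $\sigma_k=1$ and that $\operatorname{Im}Q<0$ on the spectrum of $P$. Then $X=\mathbf 1$ and $Y=\int_0^\infty \mathrm e^{\mathrm iQ^\dagger s}\sum_kc_k^\dagger c_k\,\mathrm e^{-\mathrm iQs}\mathrm ds\ge0$ solve (2).

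**Breathers and resonant solitons.** Let $P=\operatorname{diag}(p_1,p_2)$ with $\operatorname{Re}p_1>\operatorname{Re}p_2>0$ and $Q(p_1)=Q(p_2)$. Take $\phi_0=(1,1)^T$, $c_k=0$, and

$$
X=\begin{pmatrix}\gamma&1\\0&-1\end{pmatrix},\qquad Y=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad -f=\gamma+\int_{-\infty}^x\big|\mathrm e^{\theta(p_1)}+\mathrm e^{\theta(p_2)}\big|^2\mathrm dx .
$$

For $\gamma=0$ this is a localized breather, with $X$ and $Y$ both singular. If $Q(p_1)$ is real, $\gamma>0$ is also allowed and gives a three-armed resonant solution.

### 2.3 Uniform bound in time

**Proposition 2.** *Every localized solution of the form (3) has $\sup_t\mathcal N(t)<\infty$.*

*Proof.* Consider the $2N\times N$ matrix

$$
\mathbf M=\binom{\hat X}{\hat Y}=\mathrm e^{\mathcal Px+\mathrm i\mathcal P^2t}\binom XY,\qquad \mathcal P=\operatorname{diag}(-P,P^\dagger).
$$

In a Jordan basis of $\mathcal P$, its $j$th row is $\mathrm e^{\Theta_j}$ times a polynomial in $(x,t)$. Here $\Theta_j=\nu_jx+\mathrm i\nu_j^2t$ and $\operatorname{Re}\nu_j\ne0$. Let $\mathbf M_I$ be the square submatrix with rows $I$, and let $\pi_I=\det\mathbf M_I$.

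Since $\hat X^\dagger\hat Y=X^\dagger Y\ge0$, the column space of $\mathbf M$ stays in a compact subset of the Grassmannian. On this subset $\hat F$ is invertible, by the proof of Theorem 1. Hence $\hat G$ and $\hat G_x$ are bounded, and $|\det\hat F|$ is comparable to $\max_I|\pi_I|$.

Call the multiset $\{\nu_j:j\in I\}$ the *type* of $I$. The polynomial factors of the minors of one type arise from their values at the origin through a polynomial matrix with polynomial inverse. So either they all vanish, or their largest modulus lies between

$$
C^{-1}(1+|x|+|t|)^{-C}\quad\text{and}\quad C(1+|x|+|t|)^C.\tag{9}
$$

*Outer region.* By (9), there is a number $\kappa$ such that, for $x\ge0$, the ratio $|f|^2/\mathrm e^{\kappa x}$ lies between $\mathrm e^{-C|t|}$ and $\mathrm e^{C|t|}$, up to polynomial factors. Each of $L$, $S^{(k)}$, $\partial_xu_l$ and $|u_l|^2-1$ is an exponential polynomial divided by $f^2$ or $|f|^2$. They decay exponentially for every $t$, so all $x$-exponents in the numerators have real parts below $\kappa$. The same argument applies for $x\le0$. Thus, for some $R_0$, the region $|x|>R_0(1+|t|)$ contributes a bounded amount to $\mathcal N$.

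*Inner region.* We may assume that $|t|$ is large. The row $\xi=c_k\hat F^{-1}$ satisfies

$$
\xi_x=\xi P-S^{(k)}\phi_0^\dagger\hat G,\qquad \xi\phi_0=S^{(k)}.
$$

Cyclicity gives $\int_0^1|\xi\mathrm e^{Ps}\phi_0|^2\mathrm ds\ge C^{-1}|\xi|^2$. Duhamel's formula then yields $|\xi(x)|\le C\|S^{(k)}\|_{L^2(x,x+1)}$. The $L^2$ norm of $S^{(k)}$ is conserved, so $\xi$ is bounded on $\mathbb R^2$.

At each point choose $I$ with $|\pi_I|$ maximal. The entries of $\mathbf M\mathbf M_I^{-1}$ are ratios $\pm\pi_{I'}/\pi_I$ or zero, so they have modulus at most one. Moreover $\hat F\mathbf M_I^{-1}$ and its inverse are bounded. Therefore

$$
|\hat G_x|\le C|\partial_x(\mathbf M\mathbf M_I^{-1})|,\qquad |S^{(k)}|\le C|c_k\mathbf M_I^{-1}|\le C'.
$$

By (8), it suffices to integrate these two bounds. The entries of $\mathbf M\mathbf M_I^{-1}$ are $\mathrm e^{\Theta_i-\Theta_j}$ times rational functions, and those of $c_k\mathbf M_I^{-1}$ are $\mathrm e^{-\Theta_j}$ times rational functions. For fixed $t$, each entry has the form $\varrho=\mathrm e^{\nu x}R(x)$, where $R$ has at most $n$ zeros and poles and $n$ is independent of $t$. There are three cases.

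(a) $\operatorname{Re}\nu\ne0$. This covers all entries of $c_k\mathbf M_I^{-1}$. Discard the points within distance $2n/|\operatorname{Re}\nu|$ of a zero or pole. They have bounded total length, and the integrand of $\mathcal N$ is bounded. On the at most $n+1$ remaining intervals, $|R'/R|\le|\operatorname{Re}\nu|/2$. So $\log|\varrho|$ is monotone there, with slope at least $|\operatorname{Re}\nu|/2$ in modulus. Hence $|\varrho|+|\varrho_x|$ has a bounded integral over the part where $|\varrho|\le C$.

(b) $\nu=0$. The real and imaginary parts of $\varrho$ have boundedly many intervals of monotonicity. So $\int_{|\varrho|\le1}|\varrho_x|\,\mathrm dx\le C$.

(c) $\nu=\nu_i-\nu_j$ is nonzero and imaginary. Then $\operatorname{Re}(\Theta_i-\Theta_j)=\varepsilon t$ with $\varepsilon\ne0$. Suppose $\pi_{I'}\not\equiv0$. By (9), $\pi_I$ can be maximal in the inner region only if $\varepsilon t<0$, and then $|\varrho_x|\le C|t|^C\mathrm e^{-|\varepsilon t|}$. The region has length $O(|t|)$, so the integral is bounded.

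Summing over the finitely many $I$ completes the proof. ∎

## 3. Completeness of the Gram determinant solution

**Theorem 3.** *Let $Q$ not be even, and let the signs $\sigma_\ell$ be arbitrary. For a localized solution of (1), the following are equivalent.*

1. *$\sup_{t\in\mathbb R}\mathcal N(t)<\infty$.*
2. *$\liminf\mathcal N(t)/\log|t|=0$ both as $t\to+\infty$ and as $t\to-\infty$.*
3. *Up to constant phases, the solution is given by (3) with some finite $N$ and $X^\dagger Y\ge0$.*

The function $Q$ is even exactly when the dark components can be paired as $(\alpha,\rho,\sigma)$ and $(-\alpha,\rho,-\sigma)$. So the theorem applies, for instance, whenever $M-m$ is odd, or $M>m$ and all $\sigma_l$ agree.

Clearly 1 implies 2, and Proposition 2 shows that 3 implies 1. We now assume 2 and derive 3. After a change of phases, $\gamma_l^-=0$.

### 3.1 Lax pair and scattering matrix

System (1) is the compatibility condition of

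$$
\begin{aligned}
\psi_{xx}&=(\lambda+L)\psi+\mathrm i\sum_\ell\sigma_\ell S^{(\ell)}\Omega_\ell,&\qquad \Omega_{\ell,x}&=S^{(\ell)*}\psi,\\
\mathrm i\psi_t&=\lambda\psi+\mathrm i\sum_\ell\sigma_\ell S^{(\ell)}\Omega_\ell,&\qquad \mathrm i\Omega_{\ell,t}&=S^{(\ell)*}\psi_x-S^{(\ell)*}_x\psi .
\end{aligned}\tag{10}
$$

Choose smooth real functions $\vartheta_l(x)$ equal to $\gamma_l^\pm$ near $\pm\infty$. For the vector $y=(\psi,\psi_x,\Omega_k,\mathrm e^{\theta_l+\mathrm i\vartheta_l}\Omega_l)^T$, system (10) becomes

$$
y_x=(\Lambda(\lambda)+U)y,\qquad y_t=(-\mathrm i\Lambda(\lambda)^2+V)y .\tag{11}
$$

Here $\Lambda$ is independent of $x$ and $t$, and $U,V$ decay exponentially in $x$. The entries of $U$ are constant multiples of $L$, $S^{(k)}$, $\mathrm e^{-\mathrm i\vartheta_l}u_l-1$, their conjugates, and $\vartheta_l'$.

We call the eigenvalues $\mu_j$ of $\Lambda$ *modes*. There are $m$ *flat* modes, equal to $0$, whose eigenvectors are the $\Omega_k$ directions. The other modes are the roots $p$ of $Q(p)=\lambda$, with eigenvectors

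$$
e(p)=\big(1,\;p,\;0,\;\rho_l/(p-\mathrm i\alpha_l)\big)^T .
$$

We use the conjugation lemma [16] in its holomorphic form. It applies to any linear system whose coefficients are holomorphic in $\lambda$ and converge exponentially in $x$. For $\lambda$ near any $\lambda_0$, it provides fundamental matrices $\mathcal T_\pm(x,\lambda)\mathrm e^{\Lambda x}$, with $\mathcal T_\pm$ holomorphic in $\lambda$ and converging exponentially to $\mathbf 1$ as $x\to\pm\infty$. At $t=0$, every solution is therefore

$$
y=\mathcal T_\pm\mathrm e^{\Lambda x}v_\pm,\qquad v_+=\mathcal S(\lambda)v_-,
$$

with $\mathcal S$ holomorphic and invertible near $\lambda_0$. We write $\mathcal S$ in the eigenbasis of $\Lambda$ and denote by $D_H$ its principal minor on a set $H$ of modes.

Let $W$ consist of the real axis and all $\lambda$ at which two roots, counted with multiplicity, have equal real parts. This set is semi-algebraic. It has no interior, since otherwise two roots would differ by a nonzero constant and $Q$ would be periodic.

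Choose a finite set $\mathcal E$ containing the critical values of $Q$, the value $Q(0)$ if it is finite, and the singular points of $W$. We may take $\mathcal E$ so that $W\setminus\mathcal E$ is a finite union of disjoint analytic arcs, along which each relation $\operatorname{Re}\mu_i=\operatorname{Re}\mu_j$ or $\operatorname{Re}\mu_i=0$ holds everywhere or nowhere. We call these arcs *walls*, and the components of $\mathbb C\setminus W$ *chambers*.

### 3.2 Absence of reflection

Fix a point $\lambda_0$ on a wall and a real number $\kappa$. Let $J$ be the set of modes with real part $\kappa$ at $\lambda_0$, and $I$ the set with larger real part. For $r,s\in J$, let $D_{rs}$ be the minor of $\mathcal S$ with rows $(I,r)$ and columns $(I,s)$.

**Lemma 4.** *If $r\neq s$ are not both flat, then $D_{rs}\equiv0$ near $\lambda_0$.*

*Proof.* Since $D_{rs}$ is holomorphic, it suffices to show that it vanishes on a piece of the wall. Let $\lambda$ lie on the wall, and let $\kappa$ vary with it as the common real part of the modes in $J$.

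*Step 1: time dependence.* Take the exterior product of the solutions $\mathcal T_-\mathrm e^{\Lambda x}e_j$ for $j\in(I,s)$, and multiply it by $\exp(-x\sum_I\mu_j)$. The result satisfies

$$
\mathbf y_x=(\hat\Lambda+\hat U)\mathbf y,\qquad |\hat U|\le C|U|,
$$

with $\hat\Lambda$ diagonal. For $j\in J$, the entry of $\hat\Lambda$ at $(I,j)$ is $\mu_j$. All its other entries have real part below $\kappa$.

The vector $\mathrm e^{-\mu_sx}\mathbf y$ is bounded and tends to the basis vector $(I,s)$ as $x\to-\infty$. This determines it through a Volterra equation. The $(I,r)$ component of $\mathrm e^{-\mu_rx}\mathbf y$ tends to $D_{rs}$ as $x\to+\infty$. Hence

$$
D_{rs}=\sum_{n\ge1}\int_{x_1<\dots<x_n}\mathrm e^{\mu_sx_1-\mu_rx_n}\Big[\hat U(x_n)\mathrm e^{\hat\Lambda(x_n-x_{n-1})}\cdots\mathrm e^{\hat\Lambda(x_2-x_1)}\hat U(x_1)\Big]_{(I,r),(I,s)}\mathrm d^nx .\tag{12}
$$

This description defines $D_{rs}(\lambda,t)$ at every time. Transport $\mathbf y$ by the second equation of (11). Since $V\to0$ at both ends,

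$$
D_{rs}(\lambda,t)=\mathrm e^{-\mathrm i(\mu_r^2-\mu_s^2)t}D_{rs}(\lambda,0).\tag{13}
$$

*Step 2: choice of phases.* The limits defining $D_{rs}$ do not change if $\vartheta_l$ is replaced by another function with integrable derivative and the same limits modulo $2\pi$. At a given time, put

$$
\varepsilon_j=\int_j^{j+1}\big(|\partial_xu_l|+\big||u_l|-1\big|\big)\mathrm dx,\qquad j\in\mathbb Z .
$$

Let $\mathrm e^{\mathrm i\vartheta_l(j)}$ be a point of the unit circle nearest to $u_l(j)$. Choose the arguments so that neighbours differ by at most $\pi$, and interpolate linearly. On $[j,j+1]$, both $|\vartheta_l'|$ and $|u_l-\mathrm e^{\mathrm i\vartheta_l}|$ are then at most $C\varepsilon_j$. So we may assume $\|U\|_{L^1}\le C\mathcal N(t)$ in (12), which gives

$$
|D_{rs}(\lambda,t)|\le\mathrm e^{C\mathcal N(t)}.\tag{14}
$$

*Step 3: the case $\kappa\neq0$.* The exponential in (13) has modulus $\exp[2\kappa\operatorname{Im}(\mu_r-\mu_s)t]$, which grows exponentially in one direction of time. By (14) and condition 2, $D_{rs}(\lambda,0)=0$.

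*Step 4: the case $\kappa=0$, independence of the phases.* Now the wall is a real interval, and $\mu_j=\mathrm i\omega_j$ with real $\omega_j(\lambda)$ for $j\in J$. We claim that $\omega=\omega_r^2-\omega_s^2$ is not a linear combination of $1$ and the $\omega_j$.

Suppose that $\mu_r^2-\mu_s^2=\sum_jd_j\mu_j+\text{const}$, where we may take $r$ not flat. Near $\lambda=\infty$ there are two roots $\mu_\pm\sim\pm\lambda^{1/2}$, and all other modes are bounded and single-valued. The covering defined by $Q$ is connected, so we can continue the relation analytically until $\mu_r=\mu_+$. Its right side is $O(|\lambda|^{1/2})$, which forces $\mu_s=\mu_-$.

Since $Q(p)=p^2+O(1/p)$, we have $\mu_+^2-\mu_-^2\to0$. Thus $\mu_+$ and $\mu_-$ have equal coefficients on the right. A circuit around infinity now changes the sign of the left side and fixes the right side. Hence $\mu_-=-\mu_+$ and $Q$ is even, contrary to assumption.

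*Step 5: the case $\kappa=0$, oscillation.* Choose a basis of the span of the $\omega_j'$ and append $\omega'$. This gives $q$ linearly independent analytic functions. Their Wronskian is nonzero on some compact interval $\Delta$ near $\lambda_0$.

Consider a phase $\Phi=-t\omega+\sum_jd_j\omega_j$ with arbitrary real $d_j$. Let $\Xi\ge|t|\ge1$ be the norm of the coefficient vector of $\Phi'$ in these $q$ functions. On $\Delta$,

$$
\max_{1\le j\le q}|\Phi^{(j)}|\ge C^{-1}\Xi,\qquad \max_{1\le j\le q+1}|\Phi^{(j)}|\le C\Xi .
$$

So $\Delta$ splits into boundedly many intervals, on each of which a single derivative satisfies $|\Phi^{(j)}|\ge \Xi/(2C)$. For $j\ge2$, van der Corput's lemma [17] bounds $\int\mathrm e^{\mathrm i\Phi}h\,\mathrm d\lambda$ there by $C\Xi^{-1/j}\|h\|_{C^1}$. For $j=1$, integration by parts gives the same bound. Consequently, for every subinterval $\Delta'\subset\Delta$ and uniformly in the $d_j$,

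$$
\Big|\int_{\Delta'}\mathrm e^{\mathrm i\Phi}h\,\mathrm d\lambda\Big|\le C|t|^{-1/q}\|h\|_{C^1(\Delta)}.\tag{15}
$$

Expand the matrix product in (12). The $n$th integrand becomes a sum of at most $C^n$ terms $h(\lambda)\exp(\mathrm i\sum_jd_j\omega_j)$, with real $d_j$ depending on $x_1,\dots,x_n$. We put into $h$ the exponentials that come from entries of $\hat\Lambda$ with negative real part. These have bounded $C^1$ norms, because $(1+z)\mathrm e^{-\varepsilon z}$ is bounded for $z\ge0$. Hence $\|h\|_{C^1}\le\prod_jC|U(x_j)|$. Using (13) and (15) and summing the series, we get

$$
\Big|\int_{\Delta'}D_{rs}(\lambda,0)\,\mathrm d\lambda\Big|=\Big|\int_{\Delta'}\mathrm e^{-\mathrm it\omega}D_{rs}(\lambda,t)\,\mathrm d\lambda\Big|\le C|t|^{-1/q}\mathrm e^{C\mathcal N(t)} .
$$

By condition 2, the right side tends to zero along a sequence of times. Since $\Delta'$ is arbitrary, $D_{rs}(\lambda,0)=0$ on $\Delta$. ∎

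### 3.3 Rationality of the wave function

For $\lambda\notin W$, call a set of modes *leading* if it has the form $H=\{j:\operatorname{Re}\mu_j>\kappa\}$, where $\kappa$ is not the real part of a mode. Then $D_H=0$ exactly when some nonzero solution has $\mathrm e^{-\kappa x}y$ bounded. This does not depend on the choice of $\mathcal T_\pm$. So in each chamber, $D_H$ vanishes either identically or on a discrete set. We call a chamber *good* if no leading minor vanishes identically on it.

Let $p=\mu_s$ be a root, and let $H$ be the set of modes with larger real part. If $D_H\ne0$, put

$$
v_-=e(p)-\mathcal S_{HH}^{-1}\mathcal S_{Hs}.\tag{16}
$$

This gives the unique solution $y(x,p)$ for which $\mathrm e^{-px}y$ is bounded and tends to $e(p)$ as $x\to-\infty$. As $x\to+\infty$ it tends to a multiple $T(p)e(p)$.

Extend $y$ to all $t$ by (11). Then $\mathrm e^{-\theta(p)}y$ has the same two limits at every time.

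**Lemma 5.** *The function $\mathrm e^{-\theta(p)}y(x,t,p)$ is rational in $p$. Its denominator and a bound on its degree can be chosen independently of $(x,t)$.*

*Proof.* *Large $\lambda$.* Fix $t$, and replace $\psi,\psi_x$ by $\lambda^{-1/4}(\lambda^{1/2}\psi\pm\psi_x)$. In these variables,

$$
\begin{aligned}
\Lambda&=\operatorname{diag}(\lambda^{1/2},-\lambda^{1/2},0,\mathrm i\alpha_l)+O(|\lambda|^{-1/4}),\\
U&=\operatorname{diag}(0,0,0,\mathrm i\vartheta_l')+O(|\lambda|^{-1/4}\mathrm e^{-\delta|x|}).
\end{aligned}
$$

The flat block of $\Lambda$ decouples exactly, and the other diagonal entries are uniformly separated. So a matrix $\mathbf 1+O(|\lambda|^{-1/4})$ diagonalizes $\Lambda$. After we also remove the phases $\vartheta_l$, the remaining potential $\tilde U$ has $L^1$ norm $O(|\lambda|^{-1/4})$.

In the new variables, and up to normalization, $z=\mathrm e^{-px}y$ solves

$$
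z_j(x)=\delta_{js}+\int_{\mp\infty}^x\mathrm e^{(\mu_j-p)(x-x')}(\tilde Uz)_j(x')\,\mathrm dx'.
$$

The lower limit is $-\infty$ if $\operatorname{Re}\mu_j\le\operatorname{Re}p$, and $+\infty$ otherwise. For large $|\lambda|$ this is a contraction on $L^\infty$, uniformly in $\arg\lambda$. The homogeneous equation, with $\kappa$ in place of $p$, shows that no leading minor vanishes. Thus every unbounded chamber is good. Moreover $|\mathrm e^{-\theta}y|\le C|\lambda|^{n_0}$ for large $\lambda\notin W$, with $n_0$ independent of $t$.

*Crossing a wall.* Suppose that a good chamber lies on one side of a wall point. For each pair $I,J$ as in Section 3.2, the sets $I$ and $I\cup J$ are leading on both sides. So $D_I$ and $D_{I\cup J}$ do not vanish identically. The Schur complement

$$
\tilde{\mathcal S}=\mathcal S_{JJ}-\mathcal S_{JI}\mathcal S_{II}^{-1}\mathcal S_{IJ}=(D_{rs}/D_I)_{r,s\in J}
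$$

has determinant $D_{I\cup J}/D_I\not\equiv0$. By Lemma 4 it is diagonal, apart from the flat block.

Every leading set on the other side has the form $I\cup J'$, where $J'\subset J$ does not split the flat block. Hence $D_{I\cup J'}=D_I\det\tilde{\mathcal S}_{J'J'}\not\equiv0$, and the other chamber is good too. Since $\mathbb C\setminus\mathcal E$ is connected, all chambers are good.

For a root $p=\mu_s$ with $s\in J$, the vanishing of the off-diagonal entries of $\tilde{\mathcal S}$ also reduces (16) to $v_-=e(p)-\mathcal S_{II}^{-1}\mathcal S_{Is}$ on both sides. So $y$ continues meromorphically across every wall.

*Exceptional points.* Let $Q(p_0)=\lambda_0\in\mathcal E$. We now know that $y$ is single-valued and meromorphic in a punctured disc about $p_0$. Choose a local parameter $\tau=(\lambda-\lambda_0)^{1/n}$ in which all roots are holomorphic. Formula (16), with the set $H$ of one nearby chamber, is meromorphic in $\tau$, also at $\tau=0$. It agrees with $y$ on an open set, hence throughout the punctured disc. So $y$ has at most a pole at $p_0$.

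*Conclusion.* The points over $\lambda=\infty$ are $p=\infty$ and $p=\mathrm i\alpha_l$. The polynomial bound holds on a dense set near each of them, so they too are at most poles, of bounded order. Finally, the propagator of (11) is entire in $\lambda$. Hence the remaining poles occur among those of $y(0,0,p)$, with no higher order. ∎

### 3.4 Reconstruction of the determinant

Write $\psi=\mathrm e^\theta w$ and $\Omega_\ell=\mathrm e^\theta z_\ell$. By Lemma 5, the coefficients of the rational functions $w$ and $z_\ell$ are determined by their values at finitely many points $p$. They are therefore smooth, and the limits as $x\to\pm\infty$ hold coefficient by coefficient. Below, orders of poles are always maximized over $(x,t)$.

*The points over $\lambda=\infty$.* By (10),

$$
2pw_x+w_{xx}-\mathrm iw_t=Lw .\tag{17}
$$

So the leading coefficient of $w$ at $p=\infty$ is independent of $x$. The limit $x\to-\infty$ gives $w=1+O(1/p)$.

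At $p=\mathrm i\alpha_l$, the function $\lambda=Q(p)$ has a simple pole. The equation for $\psi_t$ shows that $\psi$ has a lower pole order there than the vector $\Omega$. By the equation for $\Omega_x$, the leading coefficient of $\Omega$ is independent of $x$. Its limit at $-\infty$ shows that only $\Omega_l$ has a pole, which is simple with residue $\rho_l$. Thus $\psi$ is regular, and the residue of the equation for $\psi_t$ gives

$$
S^{(l)}=\rho_l\,\psi(\mathrm i\alpha_l).\tag{18}
$$

*The kernel.* Define

$$
K(p,q)=\frac{\psi(q)^*\psi_x(p)-\psi_x(q)^*\psi(p)-\mathrm i\sum_\ell\sigma_\ell\,\Omega_\ell(q)^*\Omega_\ell(p)}{Q(p)-Q(q)^*}.\tag{19}
$$

Then $K(p,q)^*=K(q,p)$, and differentiation with (10) gives

$$
K_x=\psi(p)\psi(q)^*,\qquad \mathrm iK_t=\psi(q)^*\psi_x(p)-\psi_x(q)^*\psi(p).\tag{20}
$$

The function $\mathcal K=\mathrm e^{-\theta(p)-\theta(q)^*}K$ is rational in $p$ and $q^*$, and satisfies

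$$
\mathcal K_x+(p+q^*)\mathcal K=w(p)w(q)^* .\tag{21}
$$

It tends to $1/(p+q^*)$ as $x\to-\infty$, and to $T(p)T(q)^*/(p+q^*)$ as $x\to+\infty$.

Let $d(p)$ be the monic least common denominator of $w$, and let $N$ be its degree. Fix a generic $q$. Suppose that at some $p_0\ne-q^*$ the function $\mathcal K$ has a pole of higher order than $w$. By (21), its leading coefficient is a multiple of $\mathrm e^{-(p_0+q^*)x}$. It tends to zero at both ends, so it vanishes, a contradiction.

At $p=-q^*$ the leading coefficient is constant in $x$. The two limits show that this pole is simple with residue $1$, and that $T(-q^*)T(q)^*=1$. Also $\mathcal K=O(1/p)$ at infinity by (21). Using the symmetry of $K$, we conclude that

$$
\mathcal K=\frac1{p+q^*}+\frac{R(p,q^*)}{d(p)\,d(q)^*},\tag{22}
$$

where $R$ is a polynomial of degree less than $N$ in each variable.

The same argument, applied to $z_{k,x}+pz_k=S^{(k)*}w$, shows that $d\,z_k$ is a polynomial of degree less than $N$. Moreover $\Omega_l(p)=\rho_lK(p,\mathrm i\alpha_l)$. Indeed, the two sides have the same $x$-derivative by (18), and both are $O(\mathrm e^{x\operatorname{Re}p})$ for generic $p$.

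*Location of the poles.* Suppose that $d(p_0)=0$ with $p_0$ imaginary. Equations (21) and (22) give $\partial_xR(p_0,p_0^*)=|(dw)(p_0)|^2$. Since $|T|=1$ on the imaginary axis, $[T(p)T(q)^*-1]/(p+q^*)$ is regular at $p=q=p_0$. Hence $R(p_0,p_0^*)\to0$ at both ends. So $(dw)(p_0)\equiv0$, contradicting the minimality of $d$.

Now multiply $y$ by $\mathcal B(p)=\prod_j(p-p_j)/(p+p_j^*)$, the product being over the zeros of $d$ in the right half-plane. Because $\mathcal B(p)\mathcal B(-p^*)^*=1$, the form (22) persists with $d$ replaced by $d/\mathcal B$. The formulas for $S^{(l)}$ and $\Omega_l$ acquire only constant phases, which we absorb. We may thus assume that all zeros of $d$ have negative real part.

*Matrix form.* Choose $P$ and a cyclic vector $\phi_0$ with $\det(p+P^\dagger)=d(p)$. Define $\phi$, $A$, $b_l$ and $\beta$ as in Section 2.1. The entries of $d(p)\,\phi^\dagger(p+P^\dagger)^{-1}$ form a basis of the polynomials of degree less than $N$. So there are unique vectors $\chi,\zeta_k$ and a unique Hermitian matrix $G$, all smooth in $(x,t)$, such that

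$$
\psi=\mathrm e^\theta-\beta\chi,\qquad \Omega_k=\beta\zeta_k,\qquad K=\frac{\mathrm e^{\theta(p)+\theta(q)^*}}{p+q^*}-\beta(p)G\beta(q)^\dagger .
$$

Let $p\to\infty$ in the equations for $K_x$ and $\Omega_{k,x}$ and in (17). This gives

$$
\chi=G\phi,\qquad S^{(k)}=\zeta_k^\dagger\phi,\qquad L=-2(\phi^\dagger G\phi)_x .\tag{23}
$$

Next, $\beta(p)-\phi_0^\dagger(p+P^\dagger)^{-1}$ is entire in $p$. Comparing polar parts at the zeros of $d$ in (20) and (10), we find

$$
\begin{aligned}
G_x&=-\chi\chi^\dagger,&\qquad \mathrm iG_t&=\chi\chi_x^\dagger-\chi_x\chi^\dagger,\\
\zeta_{k,x}&=-S^{(k)*}\chi,&\qquad \mathrm i\zeta_{k,t}&=S_x^{(k)*}\chi-S^{(k)*}\chi_x .
\end{aligned}
$$

By (23), and since $\phi^\dagger\chi$ is real, these four equations say that

$$
\mathrm dG=-G(\mathrm dA)G,\qquad \mathrm d\zeta_k=-G(\mathrm dA)\zeta_k .\tag{24}
$$

Put $Y=G(0,0)$, $X=\mathbf 1-A_0Y$ and $F=X+AY$. Then $X^\dagger Y$ is Hermitian and $\ker X\cap\ker Y=0$. By (24), $GF-Y$ solves a homogeneous linear equation, and it vanishes at the origin. So $GF=Y$ everywhere. It follows that $\mathrm dF=(\mathrm dA)GF$. Hence $F$ is invertible on $\mathbb R^2$, and $c_k^\dagger=F^\dagger\zeta_k$ is constant. Together with (18) and (23), this gives (4), and therefore (3).

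It remains to verify (2). By (19) and (20),

$$
\big(Q(p)-Q(q)^*\big)K=\mathrm iK_t-\mathrm i\sum_\ell\sigma_\ell\,\Omega_\ell(q)^*\Omega_\ell(p).
$$

Take polar parts in both variables at the zeros of $d$. On the polar coefficient, multiplication by $Q(p)$ acts as $Q(-P^\dagger)=Q(P)^\dagger$. We obtain

$$
GQ-Q^\dagger G=-\mathrm iG_t-\mathrm i\sum_l\sigma_l\rho_l^2\,Gb_lb_l^\dagger G-\mathrm i\sum_k\sigma_k\zeta_k\zeta_k^\dagger .
$$

By (5) and (24), this is $\mathcal R=-\mathrm i\sum_k\sigma_k\zeta_k\zeta_k^\dagger$, which is (2) in view of (7). Since $f$ has no zeros, Theorem 1 gives $X^\dagger Y\ge0$. This completes the proof of Theorem 3. ∎

### 3.5 Even backgrounds

**Proposition 6.** *If $Q$ is even, there is a localized solution with constant $\mathcal N$ that is not of the form (3).*

*Proof.* Let $L(x)$ be real, smooth and compactly supported, and set $S^{(k)}=0$. For each pair $\pm\alpha$ of dark wave numbers, let $\varphi_\alpha$ solve

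$$
\varphi''+\alpha^2\varphi=L\varphi,\qquad \varphi=\mathrm e^{\mathrm i\alpha x}\ \text{ for }x\ll0 .
$$

For $x\gg0$ we have $\varphi_\alpha=A_\alpha\mathrm e^{\mathrm i\alpha x}+B_\alpha\mathrm e^{-\mathrm i\alpha x}$, with $|A_\alpha|^2-|B_\alpha|^2=1$.

At $L=0$, the derivative of $B_\alpha$ is $-(2\mathrm i\alpha)^{-1}\int L\,\mathrm e^{2\mathrm i\alpha x}\mathrm dx$. The real and imaginary parts of these finitely many functionals are linearly independent. The implicit function theorem, applied on a sufficiently large finite-dimensional space of potentials, therefore gives some $L\not\equiv0$ with all $B_\alpha=0$. If there are no dark components, any $L\not\equiv0$ will do.

Take the two short waves of each pair to be $\rho\,\mathrm e^{\mathrm i\alpha^2t}\varphi_\alpha$ and $\rho\,\mathrm e^{\mathrm i\alpha^2t}\varphi_\alpha^*$. Their contributions to $L_t$ cancel, so we obtain a localized solution of (1) with constant $\mathcal N$. Its long wave is not real-analytic, whereas that of (3) is. ∎

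## 4. Summary and conclusion

We have turned the mixed $N$-soliton construction of Ref. [3] into a classification. With matrix parameters, the Gram determinant (3) is nonsingular exactly when $X^\dagger Y\ge0$. Its localized members include mixed and purely dark solitons, multiple-pole solitons, breathers and resonant solutions.

When $Q$ is not even, these members are all the localized solutions whose $L^1$ distance from the background stays bounded. The finiteness of $N$ is a conclusion of the theorem, and no stability of the background is assumed. For any other localized solution, $\mathcal N(t)\ge c\log|t|$ with some $c>0$, either for all large positive times or for all large negative times. When $Q$ is even, static long waves show that the classification fails.

The theorem assumes exponential decay in $x$ and distinct dark wave numbers. It does not treat rogue waves or breathers periodic in $x$, and we do not claim that the logarithmic rate is optimal.
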